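\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\oo}{\overline\Omega}
\newcommand{\GG}{\mathcal G}

\title{\sc The exact range of exponents for a singular Gierer--Meinhardt system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stationary Gierer--Meinhardt system with reaction terms $u^p/v^q+\rho(x)$ and $u^r/v^s$ and zero Dirichlet data. For $qr\ne(p-1)(s+1)$ we find, in every dimension, the necessary and sufficient condition on the exponents under which a classical solution exists for some source $\rho$. All borderline cases are decided. In large parts of this range every nontrivial source is allowed, and we show that this cannot hold throughout. We also obtain an existence theorem for general nonlinearities and, in a critical case, infinitely many solutions.\\
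{\bf 2020 Mathematics Subject Classification}: 35J57, 35J75.\\
{\bf Key words}: Gierer--Meinhardt system; Singular nonlinearity; Critical exponent; Hardy potential.
\end{abstract}

\section{Introduction and the main results}

Gierer and Meinhardt \cite{gm} explained the formation of biological patterns by the interplay of a self-enhancing activator $u$ and an inhibitor $v$ that it produces. Most of the mathematical work on their model concerns Neumann conditions; see \cite{jn} and its references. Under Dirichlet conditions the steady states solve
\begin{equation}\label{P}
\begin{cases}
\Delta u-\alpha u+\dfrac{u^p}{v^q}+\rho(x)=0&\text{in }\Omega,\\[2mm]
\Delta v-\beta v+\dfrac{u^r}{v^s}=0&\text{in }\Omega,\\[1mm]
u=v=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and the denominators vanish at the boundary. This is the model case of
\[
\begin{cases}
\Delta u-\alpha u+\dfrac{f(u)}{g(v)}+\rho(x)=0&\text{in }\Omega,\\[2mm]
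\Delta v-\beta v+\dfrac{h(u)}{k(v)}=0&\text{in }\Omega,\\[1mm]
u=v=0&\text{on }\partial\Omega.
\end{cases}\tag{$\mathcal S$}
\]
Throughout, $\Omega\subset\mathbb R^N$, $N\ge1$, is a smooth bounded domain, $\alpha,\beta,p,s\ge0$ and $q,r>0$. The source $\rho\ge0$ is bounded and locally H\"older continuous, and $\rho\not\equiv0$ unless we say otherwise. The functions $f,g,h,k:[0,\infty)\to[0,\infty)$ are nondecreasing and locally H\"older continuous, and $g,h,k>0$ on $(0,\infty)$. A \emph{solution} is a pair $u,v\in C^2(\Omega)\cap C(\oo)$ that is positive in $\Omega$. We set
\[
D=qr-(p-1)(s+1),\qquad \sigma=\min\Big\{1,\frac{r+2}{s+1}\Big\}.
\]
The biological model has $p>1$ and $D>0$.

The Dirichlet problem goes back to Choi and McKenna. For $\rho\equiv0$ they treated $p=q=r=s=1$ in \cite{cm1}, and $p=r>1$, $q=1$, $s=0$ on an interval or a disc in \cite{cm2}. Ghergu and R\u adulescu \cite{gr} proved an existence theorem for $(\mathcal S)$ with $\beta\le\alpha$, which covers \eqref{P} when $r-p=s-q\ge0$ and $p<q+1$. They also excluded solutions for $q\ge(p+2)\max\{1,(s+1)/2\}$, with strict inequality if $s=1$. For $p<1$ these results were improved by Ghergu \cite{g09} and by Peng, Song and Wei \cite{psw}, some of whose sufficient conditions are also necessary. Further existence results were obtained through integral estimates by Chen \cite{chen}; see also \cite{csx}. In view of these works, we claim no novelty for \eqref{P} when $p<1$, nor for existence when $(p-1)/r<q/(s+1)<1$.

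Our aim is to close the gap between existence and nonexistence for all $p$. Call the exponents \emph{admissible} if
\begin{equation}\label{adm}
\begin{array}{llll}
q<\max\{2,\,p+1,\,s+1\}&\text{or}&(p,q)=(1,2),&\text{when }D>0;\\[1mm]
q\sigma<p+1&\text{or}&(q,s)=(p+1,r+1),&\text{when }D<0.
\end{array}
\end{equation}
Our main result, Theorem \ref{main}, says that \emph{for $D\neq0$ the system \eqref{P} has a solution for some $\rho$ if and only if the exponents are admissible.} There is no restriction on $N$, $\Omega$, $\alpha$, $\beta$, no subcriticality assumption, and no assumption on the rate at which the solution vanishes on $\partial\Omega$. To our knowledge this has not been known before. For example, if $p=r=2$ and $s=0$, then \cite{gr} gives nonexistence for $q\ge4$ and no existence result. The true threshold is $q=3$.

Section 2 proves that \eqref{adm} is necessary. Instead of bounding $v$ by the solution of a scalar problem, as in \cite{gr}, we build a barrier for $v$ out of $u$ itself. The first equation then has a potential more singular than Hardy's, which is a familiar obstruction to positive supersolutions (see, e.g., \cite{llm}).

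Section 3 gives an existence theorem for $(\mathcal S)$ that contains \cite[Theorem 3.1]{gr}. Its proof combines the use of $u-v$, from \cite{cm1,gr}, with the maximum principle for $u/v^\theta$, which Jiang and Ni \cite{jn} used in the Neumann problem. We add a boundary weight, which makes it possible to reach $q\ge s+1$. In particular, the classical system $(p,q,r,s)=(2,1,2,0)$ is solvable on every domain, even for $\rho\equiv0$. Large or small sources are handled by a standard fixed point argument in an order interval. Ghergu and McNicholl \cite{gmc} argue in this way in exterior domains and obtain, for solutions with prescribed decay, conditions analogous to the second line of \eqref{adm}.

Section 4 treats $q=2$, $p\ge1$, where we construct infinitely many solutions, and completes the proof of the main result. Section 5 shows that for some admissible exponents a solution exists only if $\rho$ is large.

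\section{A nonexistence result}

We first collect some tools. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. The letters $c,C$ denote positive constants, and $A\approx B$ means $cB\le A\le CB$. We write $\GG_\alpha=(-\Delta+\alpha)^{-1}$ with Dirichlet conditions, and $(\lambda_1,\varphi_1)$ for the first eigenpair of $-\Delta$, with $\varphi_1>0$. Maximum principles and linear estimates are used as in \cite{gt}. By Hopf's lemma, a positive supersolution of $-\Delta+\alpha$ is bounded below by $cd$. If $0\le z\in C^2(\Omega)\cap C(\oo)$ and $-\Delta z+\alpha z\ge F\ge0$, then $z\ge\GG_\alpha(\chi F)$ for every cut-off function $0\le\chi\le1$, and so
\begin{equation}\label{test}
\int_\Omega F\varphi_1\le(\lambda_1+\alpha)\int_\Omega z\varphi_1 .
\end{equation}

Let $\phi=\GG_0 1$ and $\ell=\log(A/\phi)$, with $A$ so large that $\ell\ge2$. Then $\phi\approx d$ and $\phi+|\nabla\phi|^2\approx1$. The formula $-\Delta Y(\phi)=Y'(\phi)-Y''(\phi)|\nabla\phi|^2$ gives
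\begin{align}
-\Delta\phi^\nu&\approx\phi^{\nu-2}&&(0<\nu<1),\label{b1}\\
-\Delta(\phi\ell^j)&\approx\phi^{-1}\ell^{j-1}&&(0<j\le1),\label{b2}\\
-\Delta\psi_j&\ge c\,\phi^{-1}\ell^{-1-j}&&(j>0),\label{b3}
\end{align}
where $\psi_j=\phi\,(2+j-\ell^{-j})\approx d$.

\begin{lem}\label{mean}
Let $y,z\in C^2(\Omega)$ be positive, $\theta,\nu\ge0$, $\theta+\nu\le1$ and $W=y^\theta z^\nu$. Then
\[
\frac{-\Delta W}{W}\ge\theta\,\frac{-\Delta y}{y}+\nu\,\frac{-\Delta z}{z}+\nu(1-\theta-\nu)\frac{|\nabla z|^2}{z^2}.
\]
For $z=\phi$ the last two terms add up to at least $c\nu(1-\theta-\nu)d^{-2}$, with $c=c(\Omega)$.
\end{lem}

\begin{proof}
With $X=\nabla y/y$ and $Y=\nabla z/z$, the left side minus the first two terms on the right equals $\theta|X|^2+\nu|Y|^2-|\theta X+\nu Y|^2$. Now use $|\theta X+\nu Y|^2\le(\theta+\nu)(\theta|X|^2+\nu|Y|^2)$.
\end{proof}

As in \cite{gr}, we use the primitive $K(t)=\int_0^tk$.

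\begin{lem}\label{upper}
Let $v\in C(\oo)$ be positive in $\Omega$ and belong to $W^{2,n}_{\rm loc}(\Omega)$ for all $n<\infty$.

{\rm(i)} If $-\Delta v\le M/k(v)$ and $v=\ep\ge0$ on $\partial\Omega$, then $K(v)\le K(\ep)+M\phi$.

{\rm(ii)} If $-\Delta v\le M/v$ and $v=0$ on $\partial\Omega$, then $v\le C\phi\ell^{1/2}$.
\end{lem}

\begin{proof}
Since $K$ is convex and $C^1$, in case (i) we have $-\Delta K(v)\le-k(v)\Delta v\le M$ in the sense of distributions, and the maximum principle applies. In case (ii), \eqref{b2} shows that a large multiple of $\phi\ell^{1/2}$ is a supersolution.
\end{proof}

\begin{theorem}\label{non}
The system \eqref{P} has no solution for any $\rho\ge0$, including $\rho\equiv0$, in each of the following cases:
\begin{itemize}
\item[\rm(i)] $D>0$, $q\ge\max\{2,p+1,s+1\}$ and $(p,q)\ne(1,2)$;
\item[\rm(ii)] $D<0$, $q\sigma\ge p+1$ and $(q,s)\ne(p+1,r+1)$;
\item[\rm(iii)] $D=0$ and $q\sigma>p+1$.
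\end{itemize}
\end{theorem}

These cases include all those of \cite[Corollary 2.2]{gr}.

\begin{proof}
Suppose that $(u,v)$ is a solution, and put $V=u^{p-1}v^{-q}$. Of the two equations we use only
\begin{equation}\label{ineq}
-\Delta u+\alpha u\ge Vu,\qquad -\Delta v\le Cu^rv^{-s}.
\end{equation}
Since $u$ is bounded, \eqref{ineq} remains true when $r$ is slightly decreased. This reduces (iii) to (ii). Note that $u\ge cd$. Set $\tau=1$ in case (i) and $\tau=\sigma$ in case (ii), so that $q\tau\ge p+1$. The main step is the following estimate.

\begin{lem}\label{key}
For every small $\theta>0$ there is $C$ such that $v\le Cu^\theta d^{\tau-\theta}$ in $\Omega$.
\end{lem}

\begin{proof}
In case (i) let $m=1$. In case (ii) we have $p>1$ and
\[
0<\sigma|D|=(p-1)\sigma(s+1)-q\sigma r\le(p-1)(r+2)-(p+1)r=2(p-1-r).
\]
If $\sigma=1$ the last inequality is strict, because $(q,s)\neq(p+1,r+1)$. In this case we let $m=\sigma|D|/(p-1-r)$, whatever the value of $\sigma$. Thus in both (i) and (ii) we have $0<m\le2$, and $m<2$ if $\tau=1$.

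Let $\theta<\tau$ and $2\theta<1/(s+1)$. Put $\psi=\phi$ if $\tau<1$ and $\psi=\psi_1$ if $\tau=1$, and define
\[
W_1=u^\theta\psi^{\tau-\theta},\qquad W_2=u^\theta\phi^\theta .
\]
By Lemma \ref{mean}, \eqref{b3} and \eqref{ineq}, for all small $\delta>0$,
\[
-\Delta W_i\ge(\theta V+cd^{-m})W_i\quad\text{in }\{d<\delta\},\quad i=1,2.
\]
Lemma \ref{upper}(i) gives $v\le Cd^{1/(s+1)}$, while $W_2\ge cd^{2\theta}$. Hence, for $\eta>0$, the quotient $v/(W_1+\eta W_2)$ tends to zero at $\partial\Omega$ and attains its maximum $L$ at some $x_0\in\Omega$. It suffices to bound $L$ independently of $\eta$.

If $d(x_0)\ge\delta$, then $L\le\max_{\{d\ge\delta\}}v/W_1$. Otherwise, since $v-L(W_1+\eta W_2)$ has a zero maximum at $x_0$,
\begin{equation}\label{touch}
Cu^rv^{-s-1}\ge\theta V+cd^{-m}\quad\text{at }x_0 .
\end{equation}
In case (i), $q\ge s+1$ gives
\[
u^rv^{-s-1}=u^{D/q}V^{(s+1)/q}\le u^{D/q}(V+1).
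\]
As $u$ vanishes on $\partial\Omega$, \eqref{touch} is impossible once $\delta$ is small, and this choice of $\delta$ does not depend on $\eta$.

In case (ii), put $\kappa=r/(p-1)\in(0,1)$. The left side of \eqref{touch} equals $CV^\kappa v^{D/(p-1)}$, and the right side is at least $cV^\kappa d^{-m(1-\kappa)}$. Thus $v^{|D|}\le Cd^{m(p-1-r)}$, that is, $v\le Cd^\sigma$ at $x_0$. Since $W_1\ge cd^\sigma$, we get $L\le C$.
\end{proof}

We return to the theorem. On the ball $B=B(x,d(x)/2)$, the function $u$ is a positive supersolution of $-\Delta+\alpha-\inf_BV$. Hence $\inf_BV\le\alpha+\lambda_1(B)\le Cd(x)^{-2}$, and therefore
\begin{equation}\label{hardy}
\liminf_{d(x)\to0}d(x)^2V(x)<\infty .
\end{equation}

\emph{Case $p>1$.} Take $\theta q<p-1$. By Lemma \ref{key} and $q\tau\ge p+1$,
\[
d^2V\ge c\,(u/d)^{p-1-\theta q}.
\]
In particular $-\Delta u+\alpha u\ge c/d$, and \eqref{b2} with $j=1$ yields $u\ge c\phi\ell$. So $u/d\to\infty$ at $\partial\Omega$, and the last display contradicts \eqref{hardy}. This disposes of (ii) and of part of (i).

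\emph{Case $p\le1$, $q>2$.} Here $V\ge cv^{-q}\ge cd^{-q(1-\theta)}$, which contradicts \eqref{hardy} for small $\theta$.

\emph{Case $p<1$, $q=2$.} Now $s\le1$, so $v\le C\phi\ell^{1/2}$ by Lemma \ref{upper}(ii). The function $z=u^{1-p}$ satisfies $-\Delta z+\alpha z\ge(1-p)v^{-2}$. Then \eqref{test} gives $\int_\Omega(\phi\ell)^{-1}<\infty$, which is false.
\end{proof}

\section{Existence results}

For the general system we assume that there are constants
\[
\gamma\ge0\ \text{ with }\ \gamma(\beta-\alpha)\le0,\qquad 0\le\kappa<1,\qquad 0\le b<2(1-\kappa),\qquad a,\eta,C_0>0
\]
for which the following two conditions hold.

\medskip
\noindent$(H_1)$\quad For all $t_2>0$ and $t_1>\gamma t_2$,
\[
\frac{f(t_1)}{g(t_2)}\le\gamma\,\frac{h(t_1)}{k(t_2)}+C_0\,\frac{(t_1-\gamma t_2)^{1-a}}{t_2^{\,b}}\left(\frac{h(t_1)}{t_2k(t_2)}\right)^{\kappa}.
\]
\noindent$(H_2)$\quad For every $c>0$, $\ K(t)/h(\gamma t+ct^{\kappa\eta})\to\infty$ as $t\to\infty$.
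\medskip

The hypotheses of \cite[Theorem 3.1]{gr} correspond to $\gamma=1$, $\kappa=0$, with the last term of $(H_1)$ deleted. The choice $\gamma=0$ imposes no relation between $\alpha$ and $\beta$.

\begin{theorem}\label{gen}
Under $(H_1)$ and $(H_2)$, the system $(\mathcal S)$ has a solution.
\end{theorem}

We begin by solving the second equation for given $u$.

\begin{lem}\label{inh}
Let $u\in C(\Omega)$ be positive and bounded, and let $\ep\ge0$. The problem
\[
-\Delta v+\beta v=h(u)/k(v),\ \ v>0\ \text{ in }\Omega,\qquad v=\ep\ \text{ on }\partial\Omega
\]
has a unique solution $v=S_\ep u$ in $C(\oo)\cap\bigcap_{n<\infty}W^{2,n}_{\rm loc}(\Omega)$, and $v\ge c\ep$. Moreover, for fixed $c_1,C_1>0$:

{\rm(i)} if $u\ge c_1d$, then $S_\ep u\ge cd$, with $c$ independent of $u$ and $\ep$;

{\rm(ii)} on the set $\{c_1d\le u\le C_1\}$, the map $(\ep,u)\mapsto S_\ep u$ is continuous for locally uniform convergence.
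\end{lem}

\begin{proof}
Uniqueness and comparison follow from the maximum principle, since $k$ is nondecreasing. Let $e_\beta\ge c>0$ solve $-\Delta e_\beta+\beta e_\beta=0$ with $e_\beta=1$ on $\partial\Omega$. For $\ep>0$, Schauder's theorem gives a fixed point of $v\mapsto\ep e_\beta+\GG_\beta(h(u)/k(v))$ in a set $\{\ep e_\beta\le v\le C_\ep\}\subset C(\oo)$.

Suppose that $u\ge u_0>0$, and let $\xi=c\,\GG_\beta h(u_0)$, with $c\le1/k(1)$ so small that $\xi\le1$. On $\{v<\xi\}$ we have $(-\Delta+\beta)(v-\xi)\ge0$, so this set is empty. This proves (i). Together with Lemma \ref{upper}(i) it gives
\[
\max\{\xi,\ep e_\beta\}\le v\le K^{-1}\big(K(\ep)+h(\|u\|_\infty)\phi\big).
\]
These bounds give interior compactness and preserve the boundary values in the limit. Existence for $\ep=0$ follows, and uniqueness then yields (ii).
\end{proof}

For pure powers, (i) and scaling show that, uniformly in $\lambda>0$ and $\ep\ge0$,
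\begin{equation}\label{scale}
u\ge c_1\lambda d\quad\Longrightarrow\quad S_\ep u\ge c\lambda^{r/(s+1)}d .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{gen}]
Let $\zeta=\GG_\alpha\rho\approx d$ and $0<\ep<1$. Define
\[
T_\ep u=\GG_\alpha\big(f(u)/g(S_\ep u)\big).
\]
By Lemma \ref{inh}, $u\mapsto T_\ep(\max\{u,\zeta\})$ is a continuous compact map of $C(\oo)$ into its nonnegative cone. We shall bound all solutions of
\begin{equation}\label{hom}
u=\zeta+t\,T_\ep(\max\{u,\zeta\}),\qquad0\le t\le1,
\end{equation}
uniformly in $t$ and $\ep$. For such a solution put $v=S_\ep u$, $F=f(u)/g(v)$ and $G=h(u)/k(v)$. Then $u\ge\zeta$, $v\ge cd$, $u\in C^1(\oo)$ and $u,v\in C^2(\Omega)$.

Let $\delta=2(1-\kappa)-b>0$ and $0<\nu\le\min\{1/4,\delta/(2a)\}$. Let $\theta=\kappa\theta'$ with $0<\theta'\le\min\{\nu,\eta\}$. If $\theta'$ is small, the term $\theta\beta$ can be absorbed in Lemma \ref{mean}, and $W=v^\theta\phi^\nu$ satisfies
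\begin{equation}\label{W}
-\Delta W\ge\Big(\theta\,\frac Gv+\frac{2c_0}{d^2}\Big)W
\end{equation}
with $c_0=c_0(\nu,\Omega)>0$.

Put $z=u-\gamma v$ and $L=\sup z/W$, and suppose that $L>0$. Since $v\ge c\ep$ and $u\in C^1(\oo)$, the quotient $u/W$ tends to zero at $\partial\Omega$. So $L$ is attained at some $x_0\in\Omega$. At this point $\gamma\beta v-\alpha u\le\gamma(\beta-\alpha)v\le0$, whence
\[
F-\gamma G+\rho\ge-\Delta z\ge-L\Delta W\ge\Big(\theta\,\frac Gv+\frac{2c_0}{d^2}\Big)z .
\]
Also $z=LW\ge cLd^{\theta+\nu}$ at $x_0$. If $\rho\ge c_0zd^{-2}$ there, then $L\le C$. If not, $(H_1)$ gives
\[
C_0z^{-a}v^{-b}\Big(\frac Gv\Big)^\kappa\ge\theta\,\frac Gv+\frac{c_0}{d^2}\ge c\Big(\frac Gv\Big)^\kappa d^{-2(1-\kappa)} .
\]
(The last step is also valid when $\kappa=\theta=0$.) Thus $z^a\le Cd^\delta$ at $x_0$, and again $L\le C$, because $\theta+\nu\le\delta/a$. We have proved that
\begin{equation}\label{apriori}
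u\le\gamma v+Cv^\theta\phi^\nu\quad\text{in }\Omega .
\end{equation}
If $M=\max v\ge1$, then Lemma \ref{upper}(i) gives $K(M)\le K(1)+Ch(\gamma M+CM^{\kappa\eta})$. By $(H_2)$, $M$ is bounded, and then so is $u$.

The Leray--Schauder theorem now provides a solution $u_\ep$ of \eqref{hom} with $t=1$. By interior estimates and Lemma \ref{inh}(ii), along a sequence $\ep\to0$ the pairs $(u_\ep,S_\ep u_\ep)$ converge locally uniformly to a pair $(u,v)$, with $v=S_0u$, that solves both equations. Finally, $\zeta\le u\le\gamma v+C\phi^\nu$, so $u$ vanishes continuously on $\partial\Omega$.
\end{proof}

\begin{corollary}\label{every}
Let $D>0$. The system \eqref{P} has a solution for every $\rho\not\equiv0$ if

{\rm(i)} $q<s+1$, or

{\rm(ii)} $s+1\le q<2$ and $r(2-q)>(p-1)(1-s)$.
\end{corollary}

\begin{proof}
With $\gamma=0$ and $C_0=1$, $(H_1)$ is an identity for $a=\kappa r-p+1$ and $b=q-\kappa(s+1)$, and $(H_2)$ holds for small $\eta$. In case (i) take $\kappa=q/(s+1)$. In case (ii) take $\kappa>0$ with
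\[
\frac{p-1}r<\kappa<\frac{2-q}{1-s}\le1 .
\]
In both cases $a>0$ and $0\le b<2(1-\kappa)$.
\end{proof}

Case (ii) contains the classical exponents. For these the source can be removed.

\begin{prop}
If $(p,q,r,s)=(2,1,2,0)$, then \eqref{P} has a solution also for $\rho\equiv0$.
\end{prop}

\begin{proof}
Let $(u,v)$ be the solution constructed above for a constant source $\rho\in(0,1)$, and let $\mu=\min\{1,\inf v/d\}>0$. The constants below do not depend on $\rho$. Choose $0<\theta\le\nu$ so that \eqref{W} holds, with $12\nu(N+1)<1$ and with $2\nu$ smaller than the exponent of $\phi$ used in \eqref{apriori}. Then $u/W$ has an interior maximum point, at which
\[
\frac uv+\frac\rho u\ge\theta\,\frac{u^2}v+\frac{2c_0}{d^2}.
\]
At this point either $u\le d^2/c_0$, or else $u\le1/\theta$ and $\mu d\le v\le Cd^2$, so that $d\ge c\mu$. In both cases we get $u\le C\mu^{-3\nu}W$ in $\Omega$. As $\|v\|_{C^1(\oo)}\le C\|u\|_\infty^2$ and $\theta\le1/4$, it follows that
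\begin{equation}\label{grad}
\|u\|_\infty\le C\mu^{-6\nu},\qquad\|\nabla v\|_\infty\le C\mu^{-12\nu}.
\end{equation}

Let $J=\int v\varphi_1$ and $E=\int u^2v^{-1}\varphi_1$. By \eqref{test} and the Cauchy--Schwarz inequality, $E^2\le C(\int u\varphi_1)^2\le CEJ$. Hence
\[
(\lambda_1+\beta)J=\int u^2\varphi_1\le\|v\|_\infty E\le C\|v\|_\infty J,
\]
and so $\|v\|_\infty\ge c$. By \eqref{grad}, there is a ball of radius $c\mu^{12\nu}$ on which $v\ge c$ and $d\ge c\mu^{12\nu}$. Thus $J\ge c\mu^{12\nu(N+1)}$.

The Green function of $-\Delta+\beta$ satisfies the standard lower bound $c\,d(x)d(y)$, so $v\ge cJd$. Therefore $\mu\ge c\mu^{12\nu(N+1)}$, that is, $\mu\ge c$. We conclude that $u\le Cd^\nu$, $v\approx d$ and $\int u^2\varphi_1\ge c$. Along a sequence $\rho\to0$ we obtain a limit with $u\not\equiv0$, and $u>0$ by the strong maximum principle.
\end{proof}

Next we allow the size of the source to be chosen.

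\begin{theorem}\label{large}
Suppose that $D\ne0$ and $q\sigma<p+1$, or that $D<0$ and $(q,s)=(p+1,r+1)$. Then \eqref{P}, with $\rho$ replaced by $\lambda\rho$, has a solution whenever $\lambda>0$ and $\lambda^D$ is large enough.
\end{theorem}

\begin{proof}
Let $y=\phi^\sigma$ if $s\ne r+1$, and $y=\phi\ell^{1/(s+1)}$ if $s=r+1$. We claim that $u\ge\lambda\zeta$ implies $S_\ep u\ge c\lambda^{r/(s+1)}y$. For $s<r+1$ this is \eqref{scale}. For $s\ge r+1$, \eqref{b1} and \eqref{b2} give $-\Delta y+\beta y\le Cd^ry^{-s}$, and the claim follows by comparison.

Moreover, $d^py^{-q}\le C\phi^{-1}\ell^{-1-j}$ for some $j>0$. This is clear if $q\sigma<p+1$. In the other case $D=2(s-p)<0$, so we may take $j=q/(s+1)-1>0$. By \eqref{b3}, every $u\in C(\oo)$ with $\lambda\zeta\le u\le2\lambda\zeta$ therefore satisfies
\[
0\le T_\ep u\le C\lambda^{p-qr/(s+1)}\psi_j\le C\lambda^{-D/(s+1)}\,\lambda\zeta ,
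\]
with $C$ independent of $\ep$ and $\lambda$. For large $\lambda^D$, Schauder's theorem gives a fixed point of $u\mapsto\lambda\zeta+T_\ep u$ between $\lambda\zeta$ and $2\lambda\zeta$. We let $\ep\to0$ as before.
\end{proof}

\section{Nonuniqueness in the case $q=2$}

The exponents $(p,q)=(1,2)$, $s\le1$, are not reached by Section 3. When $q=2$ and $v\approx d$, the first equation contains a Hardy potential. For small potentials of the exact form $\mu/d^2$ it is well known that there are positive solutions which vanish slowly at the boundary; see, e.g., \cite{bp}. We look for solutions of this kind, although here the coefficient is unknown and need not have a boundary limit.

\begin{theorem}\label{crit}
Let $q=2$, $p\ge1$, $s\le1$ and $D>0$, and allow $\rho\equiv0$. For every large $\Lambda$, the system \eqref{P} has a solution with $c\Lambda\le\|u\|_\infty\le C\Lambda$. In particular, it has infinitely many solutions.
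\end{theorem}

The Green potential of $d^{-2}$ is infinite, so we need another way to invert $-\Delta$. For bounded $H\in C(\Omega)$, $H\ge0$, put
\[
I_H(x)=\int_\Omega\frac{H(y)\,dy}{(d(x)+|x-y|)^N}\le C\|H\|_\infty\,\ell(x).
\]

\begin{lem}\label{pot}
To each such $H$ one can assign a solution $w=w_H$ of $-\Delta w=H/d^2$ in $\Omega$ with
\[
d\,|\nabla w|\le C\|H\|_\infty,\qquad-CI_H-C\|H\|_\infty\le w\le-cI_H+C\|H\|_\infty ,
\]
where $c,C$ depend only on $\Omega$. If $H_n\to H$ boundedly and locally uniformly, then $w_{H_n}\to w_H$ in $C^1_{\rm loc}(\Omega)$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $-\Delta$. Thus $\Gamma(x)=\Gamma_0(|x|^2)$ with $\Gamma_0'(t)=-t^{-N/2}/(2\omega)$, where $\omega=|S^{N-1}|$. Fix a small $\delta_0>0$. A point $y$ with $\delta=d(y)<\delta_0$ can be written as $y=\bar y+\delta\mathbf n$, where $\bar y\in\partial\Omega$ and $\mathbf n$ is the inner normal at $\bar y$. Its reflection $y^*=\bar y-\delta\mathbf n$ lies at distance $\delta$ from $\Omega$. Set
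\[
E(x,y)=\Gamma(x-y)-\Gamma(x-y^*)-(y^*-y)\cdot\nabla\Gamma(x-y^*).
\]
The subtracted terms are harmonic in $x\in\Omega$. For $d(y)\ge\delta_0$ set $E(x,y)=\Gamma(x-y)$. Define
\[
w(x)=\int_\Omega E(x,y)\,H(y)\,d(y)^{-2}\,dy .
\]
The region $d(y)\ge\delta_0$ contributes $O(\|H\|_\infty)$ to $w$, $\nabla w$ and $I_H$. So let $\delta<\delta_0$ and $R=|x-y^*|$. We have $R\ge\max\{\delta,d(x)\}$, $|x-y|\le3R$ and $R\le3|x-y|+2d(x)$. Hence $R\approx d(x)+|x-y|$.

If $|x-y|<d(x)/2$, then $\delta\approx R\approx d(x)$ and
\[
|E|+d(x)|\nabla_xE|\le Cd(x)|x-y|^{1-N}.
\]
This region contributes $O(\|H\|_\infty)$ to $w$, $d\nabla w$ and $I_H$.

If $|x-y|\ge d(x)/2$, then $|x-y|\approx R$. Put $\xi=(x-\bar y)\cdot\mathbf n$, so that $|x-y|^2=R^2-4\xi\delta$. Taylor's formula for $\Gamma_0$ gives
\[
E=\frac{2\xi\delta}{\omega R^N}+O\Big(\frac{\xi^2\delta^2}{R^{N+2}}\Big)-\frac{2\delta(\xi+\delta)}{\omega R^N}.
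\]
Clearly $|\xi|\le2R$. If $\bar x$ is a boundary point nearest to $x$, then $|\bar x-\bar y|\le3R$, and $|(\bar x-\bar y)\cdot\mathbf n|\le C|\bar x-\bar y|^2$ because $\partial\Omega$ is smooth. So also $|\xi|\le d(x)+CR^2$, and
\[
\frac E{\delta^2}=-\frac2{\omega R^N}+O\big(d(x)R^{-N-1}+R^{1-N}\big).
\]
The integral of the error term in $y$ is bounded uniformly in $x$. This proves the bounds for $w$.

In the same region $|\nabla_xE|\le C\delta^2R^{-N-1}$. This follows from Taylor's formula for $\nabla\Gamma$ if $\delta\le R/4$, and by estimating each term separately if $\delta>R/4$. The gradient bound follows. Fubini's theorem gives the equation for $w$, and dominated convergence with interior estimates gives the last assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{crit}]
Let $\mathcal C=\{H\in C(\Omega):0\le H\le\eta\}$, with the topology of locally uniform convergence. For $H\in\mathcal C$ put
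\[
w=w_H,\qquad z=e^w,\qquad Q=H/d^2-|\nabla w|^2,\qquad\mathcal L=-\Delta+\alpha-Q .
\]
Then $\mathcal Lz=\alpha z$. By Lemma \ref{pot} and \eqref{b1} we can fix $\eta>0$ so small that, for all $H\in\mathcal C$,
\[
d^2|\nabla w|^2\le\eta/2,\qquad d^2|Q|\le\eta,\qquad c\phi^{1/4}\le z\le C,\qquad\mathcal L\phi^{1/4}\ge c,\qquad\mathcal L\phi^{1/2}\ge c .
\]
In particular, $\mathcal L$ obeys the maximum principle on relatively compact open subsets of $\Omega$. Let $\Lambda\ge1+\|\rho\|_\infty$. In Steps 1 and 2 the constants do not depend on $H$ or $\Lambda$.

\emph{Step 1: the activator.} Solving Dirichlet problems on an exhaustion of $\Omega$, with barriers $\pm C\Lambda\phi^{1/2}$, we find $Y$ with
\[
\mathcal LY=\rho-\alpha\Lambda z,\qquad|Y|\le C\Lambda\phi^{1/2}.
\]
Comparison with small multiples of $\phi^{1/4}$ shows that $Y$ is the only solution that is $O(\phi^{1/2})$. Hence it depends continuously on $H$. Put $u=\Lambda z+Y$, so that $\mathcal Lu=\rho$.

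For a fixed small $\delta_1$ we have $u\ge c\Lambda\phi^{1/4}$ in $\{d\le\delta_1\}$. In $\{d>\delta_1\}$ the maximum principle gives $u\ge0$, and so $-\Delta u+\mu^2u\ge0$ there, with $\mu^2=\alpha+\eta\delta_1^{-2}$. Comparison with $c\Lambda e^{\mu x_1}$ gives $u\ge c\Lambda$ in this set. Altogether,
\[
c\Lambda d\le u\le C\Lambda\quad\text{in }\Omega.
\]

\emph{Step 2: the fixed point.} Let $v=S_0u$ and $V=u^{p-1}v^{-2}$. By \eqref{scale} and $p\geq1$, we have $d^2V\le C\Lambda^{-D/(s+1)}\le\eta/2$ for large $\Lambda$. Hence
\[
H\longmapsto d^2\big(|\nabla w|^2+V\big)
\]
maps $\mathcal C$ into itself. It is continuous by Lemmas \ref{inh} and \ref{pot}. Its image is relatively compact, because $w,u,v$ are bounded in $W^{2,n}_{\rm loc}$ for every $n<\infty$, and $u,v$ are locally bounded away from zero. The Schauder--Tychonoff theorem gives a fixed point $H$. For this $H$ we have $Q=V$, so $(u,v)$ solves both equations of \eqref{P}, and $u,v\in C^2(\Omega)$.

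\emph{Step 3: the boundary values of $u$.} It suffices to show that $I_H(x)\to\infty$ as $d(x)\to0$, since then $z\to0$. If this fails, Fatou's lemma gives $x_0\in\partial\Omega$ with
\[
J=\int_\Omega H(y)\,|x_0-y|^{-N}dy<\infty .
\]
Let $\Sigma=\{x\in\Omega:|x-x_0|<2d(x)\}$. For $x\in\Sigma$ we have $|x_0-y|\le2(d(x)+|x-y|)$, so $I_H(x)\le2^NJ$. Therefore $z\ge c$ in $\Sigma$, and $u\ge c$ in $\Sigma$ near $x_0$. Since $s\le1$, Lemma \ref{upper}(ii) gives $v\le C\phi\ell^{1/2}$. Thus $H\ge d^2V\ge c/\ell$ in $\Sigma$ near $x_0$. But $\Sigma$ contains a truncated cone with vertex $x_0$, so for some small $t_0>0$
\[
J\ge c\int_0^{t_0}\frac{dt}{t\log(1/t)}=\infty ,
\]
a contradiction.
\end{proof}

We can now prove the result announced in the Introduction.

\begin{theorem}\label{main}
Let $D\ne0$. The following statements are equivalent:
\begin{itemize}
\item[\rm(a)] the exponents are admissible in the sense of \eqref{adm};
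\item[\rm(b)] the system \eqref{P} has a solution for some $\rho\ge0$;
\item[\rm(c)] for every $\rho\not\equiv0$, the system \eqref{P} with source $\lambda\rho$ has a solution whenever $\lambda^D$ is large enough.
\end{itemize}
If $D>0$ and $p\le\max\{1,s\}$, they are also equivalent to solvability for every $\rho\not\equiv0$.
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Theorem \ref{non}. Assume (a). If $D<0$, or if $q<p+1$, then Theorem \ref{large} gives (c). Otherwise $D>0$ and one of the following holds:
\[
q<s+1;\qquad p\le1\ \text{ and }\ s+1\le q<2;\qquad(p,q)=(1,2)\ \text{ and }\ s\le1 .
\]
In these cases a solution exists for every $\rho\not\equiv0$, by Corollary \ref{every}(i), Corollary \ref{every}(ii) and Theorem \ref{crit} respectively. The same three cases exhaust the admissible exponents with $D>0$ and $p\le\max\{1,s\}$.
\end{proof}

\section{The size of the source in one dimension}

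The restriction on $\lambda$ in Theorem \ref{main}(c) cannot be dropped, even when $D>0$.

\begin{theorem}
Let $\Omega=(0,1)$, $p>1$, $s<1$ and $(p+1)r>(p-1)(s+1)$. There are $\ep_0,c>0$ with the following property. If $q=p+1-\ep$ with $0<\ep<\ep_0$, then $D>0$ and the exponents are admissible, but \eqref{P} has no solution unless
\[
\|\rho\|_\infty^{D/(s+1)}\ge c/\ep .
\]
\end{theorem}

\begin{proof}
For small $\ep$, $D$ stays between two positive constants. Let $(u,v)$ be a solution and $M=\max u$. The constants $c,C$ below do not depend on $\ep$, $\rho$ or the solution. Put $U(x)=u(x)/x$. Comparison with solutions of $y''=\alpha y$ gives $U(x)\ge cU(t)$ for $x\le t$, and a similar inequality at the other endpoint. Hence $u\ge cMd$.

By \eqref{scale}, $v\ge cM^{r/(s+1)}d$. Then $-v''\le CM^{r/(s+1)}d^{-s}$, and since $s<1$ we get $v\approx M^{r/(s+1)}d$. With $\mu=M^{-qr/(s+1)}$ and $V=u^{p-1}v^{-q}$, this means that
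\[
x^2V\approx\mu\,U^{p-1}x^\ep\quad\text{on }(0,1/2].
\]
Fix $t\le1/2$. The Green function of $-d^2/dx^2+\alpha$ at $(x,\xi)$ is at least $cx$ for $x\le\xi\le1/2$. So, for $x\le t$,
\[
U(x)\ge cZ(x),\qquad\text{where }\ Z(x)=U(t)+\mu\int_x^tU(\xi)^p\,\xi^{\ep-1}d\xi .
\]
Hence $(Z^{1-p})'\ge c\mu x^{\ep-1}$, and integration over $(0,t)$ gives
\begin{equation}\label{small}
\mu\,U(t)^{p-1}t^\ep\le C\ep .
\end{equation}
The same argument applies near $x=1$. Thus $d^2V\le C\ep$ in $\Omega$, and $u=O(d^{1-\ep/(p-1)})$.

For $\ep<(p-1)/2$ the quotient $u/\phi^{1/2}$ therefore has an interior maximum $L$. By \eqref{b1}, at the maximum point
\[
cL\phi^{-3/2}\le-u''\le C\ep L\phi^{-3/2}+\|\rho\|_\infty .
\]
For small $\ep$ this yields $M\le CL\le C\|\rho\|_\infty$. On the other hand, \eqref{small} with $t=1/2$ gives $M^{-D/(s+1)}\le C\ep$. The two inequalities prove the theorem.
\end{proof}

\noindent{\bf Remark.} Two questions are not settled here. When $D=0$, the scaling behind Theorem \ref{large} gives no small parameter, and we have only the necessary condition of Theorem \ref{non}(iii). When $D<0$ or $p>\max\{1,s\}$, we have not determined all the exponents for which every source gives a solution.

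\end{document}
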